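\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Los}{\L o\'{s}' Theorem}
\newcommand{\done}{\hfill\dag\medskip}

\title{Sharp Dividing Lines for the $\Gamma$-ultraproduct and Torsion Modules}
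\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper finds the exact range of two theorems of Boney on the $\Gamma$-ultraproduct. The first says that a $\Gamma$-nice structure is either the only model of its theory omitting $\Gamma$ or has arbitrarily large elementary extensions omitting $\Gamma$. It was known for finitely many countable types. For types closed under conjunction, we prove it for any number of types in a countable language, for countably many types in any language, and for fewer than $\fp$ types when the structure is countable. We also determine exactly which cardinality bounds suffice. The second is \Los{} for torsion modules over a PID. We characterize the commutative rings over which it holds. They include all Pr\"ufer domains and no other domains, and they form a proper subclass of the Pr\"ufer rings.
\end{abstract}

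\maketitle

\section{Introduction}

The upward L\"owenheim-Skolem theorem is one of the first things lost in passing from elementary classes to classes defined by omitting types. Boney \cite{boney} recovered part of it with an ultraproduct that keeps only the sequences omitting the types uniformly. This paper asks how far that method reaches. We work with the following:
\begin{itemize}
\item a language $L$, where $|L|$ denotes the number of $L$-formulas;
\item a set $\Gamma$ of partial unary $L$-types, each closed under finite conjunctions;\footnote{For finite $\Gamma$ this costs nothing. After the types are closed under conjunctions, each new set $M_\C$ is a finite union of old ones, so the $\Gamma$-ultraproduct is unchanged and the hypotheses of \cite{boney} imply ours. For infinite $\Gamma$ the convention is needed; see Section \ref{conj-ex}.} and
\item $L$-structures that omit every type in $\Gamma$.
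\end{itemize}
The class of models of $T$ that omit $\Gamma$ is denoted $EC(T,\Gamma)$.

\begin{defin}\label{main-def}
A \emph{choice function} $\C$ picks a formula $\C(p)\in p$ for each $p\in\Gamma$. Set
$$M_\C:=\{a\in M : M\vDash\neg\C(p)(a)\text{ for all }p\in\Gamma\}.$$
A subset of $M$ is \emph{bounded} iff it is contained in some $M_\C$. Given an ultrafilter $U$ on $I$, the \emph{$\Gamma$-ultraproduct} of \cite{boney} is
$$\prod\nolimits^\Gamma M_i/U:=\Big\{[f]_U\in\prod M_i/U : \{i\in I: f(i)\in (M_i)_\C\}\in U\text{ for some }\C\Big\}.$$
It \emph{satisfies \Los} iff it is an elementary substructure of $\prod M_i/U$.
\end{defin}

The dividing line of \cite[Theorems 3.12 and 3.13]{boney} concerns a structure $M$ whose $\Gamma$-ultrapowers are well-behaved. Either $M$ is determined up to isomorphism by its theory and the omission of $\Gamma$, or $M$ has extensions of all large sizes that omit $\Gamma$. There, $\Gamma$ is a \emph{finite} set of \emph{countable} types, and the proof uses both restrictions.

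After some preliminaries in Section \ref{bdd-sec}, Section \ref{div-sec} proves the dividing line with no restriction on the size of the types (Theorem \ref{div-thm}). It holds for every $\Gamma$ if $L$ is countable, and for every $L$ if $\Gamma$ is countable. If $M$ is countable, it is enough that one of $\Gamma$ and $L$ is smaller than the pseudointersection number $\fp$. Section \ref{ex-sec} shows in ZFC that these are the only bounds on $|\Gamma|$, $|L|$, and $\|M\|$ that suffice (Theorem \ref{sharp-thm}). It also supplies an example requested in \cite[Section 2.5]{boney}.

Section \ref{tor-sec} turns to torsion modules. \Los{} is proved for torsion modules over a PID in \cite[Theorem 5.10]{boney}, and \cite[Remark 5.8]{boney} leaves open whether the key lemma holds over all commutative rings. It does not. Theorem \ref{los-thm} shows that the lemma and the theorem each hold exactly over the rings we call \emph{uniformly Pr\"ufer}. Over every other commutative ring, some torsion ultrapower even fails to preserve a sentence.

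The closest earlier work on the algebraic side concerns the purity of torsion submodules. A domain is Pr\"ufer iff the torsion submodule of every module is pure; see Fuchs and Salce \cite[Proposition I.8.12]{fs} and the related splitting theorem of Kaplansky \cite{kap}. Rothmaler \cite{roth} uses purity of torsion over wider classes of rings, and Mazari-Armida \cite{maz} takes it as a hypothesis in studying torsion modules under pure embeddings. For Pr\"ufer domains, and more generally whenever torsion is always pure, the positive half of Theorem \ref{los-thm} can be read off from purity and the argument in \cite{boney}. What is new is the exact criterion and its necessity. Examples \ref{impure-ex} and \ref{bezout-ex} show that the criterion agrees neither with purity of torsion nor with Griffin's \cite{griffin} notion of a Pr\"ufer ring. On the model-theoretic side, Berraho and Tsuboi \cite{bt} have recently used bounded ultrapowers of ordered structures, which correspond to omitting a single type. We know of no earlier form of the dividing line for infinitely many types.

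\section{Properties of Bounded Sets}\label{bdd-sec}

Write $\C\leq\D$ iff $\D(p)\vdash\C(p)$ for all $p\in\Gamma$; in that case $M_\C\subset M_\D$. Since the types are closed under conjunction, this ordering is directed. Thus a finite union of bounded sets is bounded. The next lemma is what lets us handle infinitely many types: each type may have its own finite set of exceptions.

\begin{lemma}\label{almost-lem}
Suppose $M$ omits $\Gamma$, $A\subset M$, and $\C$ is a choice function such that, for each $p\in\Gamma$, only finitely many elements of $A$ satisfy $\C(p)$. Then $A$ is bounded. In particular, finite sets are bounded.
\end{lemma}

{\bf Proof:} Fix $p$. For each of the finitely many $a\in A$ satisfying $\C(p)$, pick a formula of $p$ that is false of $a$. Let $\D(p)$ be the conjunction of these formulas with $\C(p)$. Then $A\subset M_\D$. \done

The following are \cite[Definitions 2.2 and 2.8]{boney}, with the choice functions for the separate parameters merged by directedness.

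\begin{defin}
Let $K$ be a class of structures omitting $\Gamma$.
\begin{enumerate}
\item $K$ is \emph{$\Gamma$-closed} iff, for every function symbol $F$ and every $\C$, there is $\D$ such that $F$ maps tuples from $M_\C$ into $M_\D$ for all $M\in K$.
\item $K$ is \emph{$\Gamma$-nice} iff, for every formula $\phi(y,\bx)$ and every $\C$, there is $\D$ such that, whenever $M\in K$, $\ba$ is a tuple from $M_\C$, and $M\vDash\exists y\,\phi(y,\ba)$, there is $b\in M_\D$ with $M\vDash\phi(b,\ba)$.
\end{enumerate}
A structure $M$ has one of these properties iff $\{M\}$ does.
\end{defin}

The formula $y=F(\bx)$ shows that $\Gamma$-nice implies $\Gamma$-closed. Niceness is sufficient for \Los{} by \cite[Theorem 2.10]{boney}. It is also necessary.

\begin{prop}\label{nice-prop}
$K$ is $\Gamma$-nice iff every $\Gamma$-ultraproduct of members of $K$ satisfies \Los.
\end{prop}

{\bf Proof:} Suppose $K$ is $\Gamma$-nice. A tuple from $\prod^\Gamma M_i/U$ has coordinates in $(M_i)_\C$ for a single $\C$ and $U$-many $i$. If it satisfies $\exists y\,\phi$ in $\prod M_i/U$, then witnesses can be chosen in $(M_i)_\D$ for a single $\D$ and $U$-many $i$. So the Tarski-Vaught test applies.

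Conversely, suppose niceness fails for $\phi$ and $\C$. For each choice function $\D$, pick $M^\D\in K$ and a tuple $\ba^\D$ from $(M^\D)_\C$ such that $\phi(y,\ba^\D)$ has a solution in $M^\D$ but none in $(M^\D)_\D$. Let $U$ be an ultrafilter on the set of choice functions that contains every set $\{\D:\D\geq\mathcal{E}\}$. The tuple $[\D\mapsto\ba^\D]_U$ lies in the $\Gamma$-ultraproduct and satisfies $\exists y\,\phi$ in the full ultraproduct. Under \Los, there would be $\mathcal{E}$ such that $\phi(y,\ba^\D)$ has a solution in $(M^\D)_{\mathcal{E}}$ for $U$-many $\D$. One of these $\D$ is above $\mathcal{E}$, a contradiction. \done

Call $M$ \emph{thin} iff it omits $\Gamma$ and all of its bounded subsets are finite. By \cite[Theorem 2.15]{boney}, these are the structures with no proper $\Gamma$-ultrapower.

\begin{lemma}\label{thin-lem}
A class of thin structures with finitely many isomorphism types is $\Gamma$-nice.
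\end{lemma}

{\bf Proof:} Given $\phi$ and $\C$, there are, up to isomorphism, only finitely many pairs $(M,\ba)$ to consider. Pick a witness for each, and take $\D$ above choice functions for all of these witnesses. \done

\section{The Dividing Line}\label{div-sec}

\subsection{Uniqueness or large extensions}

A family of sets is \emph{centered} iff all of its finite intersections are infinite. A \emph{pseudointersection} of the family is an infinite set $A$ such that $A-B$ is finite for each $B$ in the family. Diagonalization gives a pseudointersection for every countable centered family, on any underlying set. The cardinal $\fp$ is the least size of a centered family of subsets of $\omega$ with no pseudointersection. So $\aleph_1\leq\fp\leq2^{\aleph_0}$; see Blass \cite{blass}.

\begin{defin}
Set $\theta(\Gamma):=\min(|\Gamma|,|\bigcup\Gamma|)$. The pair $(\Gamma,M)$ is \emph{small} iff either $\theta(\Gamma)\leq\aleph_0$, or $M$ is countable and $\theta(\Gamma)<\fp$.
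\end{defin}

Note that $|\bigcup\Gamma|\leq|L|$, so every pair in a countable language is small.

\begin{theorem}\label{div-thm}
Suppose that $M$ omits $\Gamma$ and that $(\Gamma,M)$ is small.
\begin{enumerate}
\item If $M$ is $\Gamma$-nice, then either
\begin{enumerate}
\item[$(a)$] $M$ is the only member of $EC(Th(M),\Gamma)$ up to isomorphism; or
\item[$(b)$] for every $\lambda\geq\|M\|+|L|$, there is a proper elementary extension of $M$ of size $\lambda$ that omits $\Gamma$.
\end{enumerate}
\item If $M$ is $\Gamma$-closed and the types consist of existential formulas, then either
\begin{enumerate}
\item[$(a)$] $M$ is the only structure, up to isomorphism, that omits $\Gamma$ and satisfies exactly the $\exists\forall$-sentences true in $M$; or
\item[$(b)$] for every $\lambda\geq\|M\|+|L|$, there is a proper extension of $M$ of size $\lambda$ that omits $\Gamma$ and satisfies every $\exists\forall$-sentence true in $M$.\footnote{This is the direction of transfer given by \cite[Proposition 2.6]{boney}. Example \ref{inv-ex} shows that one cannot also require the $\forall\exists$-sentences to be preserved.}
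\end{enumerate}
\end{enumerate}
In both parts, $(a)$ holds if $M$ is thin and $(b)$ holds if it is not.
\end{theorem}

The proof rests on two lemmas. When $\Gamma$ is infinite, $M_\C$ is only type-definable, so its finiteness in $M$ says nothing on its face about other models. The first lemma overcomes this, and it is the only place where smallness is used.

\begin{lemma}\label{isol-lem}
Suppose $M$ is thin and $(\Gamma,M)$ is small. For every choice function $\C$, there is a finite $\Gamma_0\subset\Gamma$ such that $\bigwedge_{p\in\Gamma_0}\neg\C(p)(x)$ has only finitely many solutions in $M$.
\end{lemma}

{\bf Proof:} If not, the sets $\{a\in M: M\vDash\neg\C(p)(a)\}$ for $p\in\Gamma$ form a centered family of subsets of $M$. This family has at most $\theta(\Gamma)$ members, so smallness gives it a pseudointersection $A\subset M$. By Lemma \ref{almost-lem}, $A$ is bounded. This contradicts thinness. \done

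Let $\Delta$ consist of the finite conjunctions of quantifier-free formulas and formulas $\neg\phi(x_i)$ with $\phi\in\bigcup\Gamma$. An \emph{$\exists\Delta$-sentence} is one of the form $\exists\bx\,\delta(\bx)$ with $\delta\in\Delta$.

\begin{lemma}\label{uniq-lem}
Suppose $M$ is thin and $(\Gamma,M)$ is small. If $N$ omits $\Gamma$ and satisfies exactly the same $\exists\Delta$-sentences as $M$, then $N\cong M$.
\end{lemma}

{\bf Proof:} Let $\Psi$ be the set of those finite conjunctions $\psi(x)$ of negations of members of $\bigcup\Gamma$ for which $\psi(M)$ is finite. The statement that $\psi$ has at least $k$ solutions is an $\exists\Delta$-sentence, so $|\psi(N)|=|\psi(M)|$ for all $\psi\in\Psi$. Each element of $M$ lies in some $M_\C$, and each element of $N$ lies in some $N_\C$. So, by Lemma \ref{isol-lem}, every element of either structure satisfies a member of $\Psi$.

For each $a\in M$, pick $\psi_a\in\Psi$ true of $a$. The space $Y:=\prod_{a\in M}\psi_a(N)$ is a product of nonempty finite discrete spaces, so it is compact. Whenever $\delta\in\Delta$ and $M\vDash\delta(a_1,\dots,a_n)$, consider the closed set
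$$\{f\in Y: N\vDash\delta(f(a_1),\dots,f(a_n))\}.$$
A finite intersection of such sets is again such a set, and we may take the $a_i$ to be distinct. Each such set is nonempty, because the $\exists\Delta$-sentence $\exists\bx\,(\delta(\bx)\wedge\bigwedge_i\psi_{a_i}(x_i))$ holds in $M$ and hence in $N$. By compactness, some $f:M\to N$ preserves every formula in $\Delta$.

In particular, $f$ is an embedding. For $\psi\in\Psi$, it maps $\psi(M)$ injectively into $\psi(N)$, a finite set of the same size. Since the sets $\psi(N)$ cover $N$, the map $f$ is onto. \done

The counting in this proof follows the proof of \cite[Theorem 3.12]{boney}. Compactness of $Y$ takes the place of the finite injury construction used there.

\medskip

{\bf Proof of Theorem \ref{div-thm}:} If $M$ is thin, then Lemma \ref{uniq-lem} gives $(a)$. For part (2), note that $\exists\Delta$-sentences are $\exists\forall$ when the types are existential.

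Otherwise, some $M_\C$ is infinite. Let $U$ be a regular ultrafilter on $\lambda$, let $M^U$ be the full ultrapower, and set $M^*:=\prod^\Gamma M/U$. Since $M$ is $\Gamma$-closed, we have structures $M\subset M^*\subset M^U$. The set $M^*$ contains the ultrapower of $M_\C$, which has size $|M_\C|^\lambda>\lambda$ by \cite[Proposition 4.3.7]{ck}. Also, for each $p\in\Gamma$, every element of $M^*$ falsifies some formula of $p$ in $M^U$.

In part (1), $M^*\prec M^U$ by Proposition \ref{nice-prop}. So $M^*$ omits $\Gamma$ and $M\prec M^*$. In part (2), universal formulas pass down from $M^U$ to $M^*$. So $M^*$ omits $\Gamma$, and each universal formula true of a tuple in $M$ remains true of it in $M^*$. In both cases, an elementary substructure of $M^*$ of size $\lambda$ that properly contains $M$ is as required in $(b)$. \done

\subsection{From one model to the class}

Theorem \ref{div-thm} assumes niceness of a single structure. For finite $\Gamma$, niceness is first-order expressible \cite[Proposition 2.9]{boney}, so it passes to all of $EC(Th(M),\Gamma)$. For infinite $\Gamma$ this can fail, as Section \ref{baire-ex} shows. The main consequences survive if we use the \emph{$\Gamma$-hull} of \cite[Section 2.5]{boney}, that is, the set $\Gamma(N)$ of elements of $N$ that realize no type in $\Gamma$. Recall that $N$ is \emph{$\aleph_1$-compact} iff it realizes each finitely satisfiable countable set of formulas with parameters from $N$.

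\begin{theorem}\label{hull-thm}
Suppose that $M$ is $\Gamma$-nice and that either $\Gamma$ is finite or $\bigcup\Gamma$ is countable. Set $K:=(EC(Th(M),\Gamma),\prec)$.
\begin{enumerate}
\item $\Gamma(N)\prec N$ whenever $N$ is an $\aleph_1$-compact model of $Th(M)$ or an ultraproduct of members of $K$.
\item $K$ has amalgamation and joint embedding, and Galois types in $K$ agree with first-order types.
\item Either $K$ has one model up to isomorphism, or every $N\in K$ has proper extensions in $K$ of all sizes at least $\|N\|+|L|$.
\end{enumerate}
\end{theorem}

{\bf Proof:} (1) We apply the Tarski-Vaught test. Let $\ba$ be a tuple from $\Gamma(N)$, say from $N_\C$, and suppose $N\vDash\exists y\,\phi(y,\ba)$. If $\Gamma$ is finite, then the instance of niceness for $\phi$ and $\C$ is a sentence of $Th(M)$, and it provides a witness in $\Gamma(N)$.

Now suppose $\bigcup\Gamma$ is countable and $N$ is $\aleph_1$-compact. Let $L_0$ be a countable sublanguage containing the symbols of $\phi$ and $\bigcup\Gamma$. List the $L_0$-formulas true of $\ba$ as $\chi_0,\chi_1,\dots$, starting with $\exists y\,\phi(y,\bx)$. Since $M\equiv N$, there are tuples $\ba_k$ in $M$ satisfying $\chi_0\wedge\dots\wedge\chi_k$. For each $p\in\Gamma$, all coordinates of $\ba_k$ falsify $\C(p)$ once $k$ is large. By Lemma \ref{almost-lem}, the set of all coordinates of all the $\ba_k$ is bounded. So there is $\D$ such that every $\phi(y,\ba_k)$ has a solution in $M_\D$. For finite $\Gamma_0\subset\Gamma$, the $L_0$-formula
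$$\exists y\Big(\phi(y,\bx)\wedge\bigwedge_{p\in\Gamma_0}\neg\D(p)(y)\Big)$$
is true of every $\ba_k$. Its negation is therefore not on the list, so it is true of $\ba$. Hence the countable set $\{\phi(y,\ba)\}\cup\{\neg\D(p)(y):p\in\Gamma\}$ is realized in $N$, and any realization lies in $\Gamma(N)$.

This covers ultraproducts by countably incomplete ultrafilters, which are $\aleph_1$-compact by \cite[Theorem 6.1.1]{ck} applied to countable sublanguages. An ultraproduct by a countably complete ultrafilter omits every countable type that its factors omit, so in that case $\Gamma(N)=N$.

(2) We argue as in \cite[Section 4.3]{boney}. Given $N_1,N_2\in K$, first-order amalgamation gives elementary embeddings of both into an $\aleph_1$-saturated $N$. These can be chosen to agree on any given common elementary submodel, and to identify given tuples with the same type over it. Their images lie in $\Gamma(N)$. By (1), $\Gamma(N)\in K$ and the embeddings into $\Gamma(N)$ are elementary. Conversely, equal Galois types give equal first-order types, since $K$-embeddings are elementary.

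(3) Apply Theorem \ref{div-thm}.(1). In case $(b)$, joint embedding puts $N$ inside arbitrarily large members of $K$, and downward L\"owenheim-Skolem finishes the proof. \done

\section{Examples}\label{ex-sec}

These examples mark the limits of Section \ref{div-sec}. They are built from unary predicates, using the following standard fact.

\begin{observation}\label{unary-obs}
Let $A\subset A'$ be structures in a language of unary predicates. Suppose that, for each finite set of predicates, every atom of the boolean algebra they generate that meets $A'-A$ has infinite intersection with $A$. Then $A\prec A'$.
\end{observation}

Indeed, a witness in $A'-A$ can be transposed with a point of $A$ that lies in the same atom and is not a parameter.

\subsection{Classes with two models}\label{two-ex}

\begin{theorem}\label{sharp-thm}
For infinite cardinals $\kappa$, $\lambda$, and $\mu$, the following are equivalent.
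\begin{enumerate}
\item Parts (1) and (2) of Theorem \ref{div-thm} hold for all $M$ omitting $\Gamma$ with $|\Gamma|\leq\kappa$, $|L|\leq\lambda$, and $\|M\|\leq\mu$.
\item Either $\min(\kappa,\lambda)=\aleph_0$, or $\mu=\aleph_0$ and $\min(\kappa,\lambda)<\fp$.
\end{enumerate}
If these conditions fail, then there is a single counterexample to both parts, within the given bounds, whose types are countable and quantifier-free. There is also, within those bounds, a $\Gamma$-nice class $EC(T,\Gamma)$ with $T$ complete that has exactly two models.
\end{theorem}

{\bf Proof:} Theorem \ref{div-thm} shows that (2) implies (1). If (2) fails, then either $\kappa,\lambda\geq\fp$ or $\kappa,\lambda,\mu\geq\aleph_1$. So we need examples with $|\Gamma|,|L|\leq\theta$ and $\|M\|=\nu$ for $(\theta,\nu)=(\fp,\aleph_0)$ and for $(\theta,\nu)=(\aleph_1,\aleph_1)$.

We start with a set $X$ of size $\nu$, a family of $\theta$ subsets $B_\alpha$, and subsets $P_j$ for $j\in J$, where $|J|\leq\nu$, such that
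\begin{enumerate}
\item[(i)] each $X-B_\alpha$ is countably infinite, and the $B_\alpha$ have no pseudointersection;
\item[(ii)] the $P_j$ cover $X$ and separate its points; and
\item[(iii)] the sets $B_\alpha$ and $X-P_j$ together form a centered family.
\end{enumerate}
For $X=\omega$, take the $B_\alpha$ from the definition of $\fp$, discarding any cofinite ones. For $X=\omega_1$, take the tails $[\alpha,\omega_1)$ with $\omega\leq\alpha<\omega_1$. In both cases, the singletons can serve as the $P_j$. For $X=\omega_1$, there is also a choice with $J=\omega$. Take an injection $r:\omega_1\to2^\omega$ whose range avoids the zero sequence but meets each of its neighborhoods in an uncountable set, and put $P_j:=\{x:r(x)(j)=1\}$.

{\bf Construction:} Let $A$ be $X$ with the predicates $B_\alpha$, $P_j$, and $Q_x:=\{x\}$ for $x\in X$. Let $A^+$ add one point $\infty$, which lies in every $B_\alpha$ and satisfies no other predicate. By (iii) and Observation \ref{unary-obs}, $A\prec A^+$.

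For any structure $A'$ in this language, let $sq(A')$ have universe $A'\times A'$, the predicates of $A'$ placed on the diagonal, and the functions
$$\pi_1(x,y)=(x,x),\qquad\pi_2(x,y)=(y,y),\qquad(x,y)*(x',y')=(x,y').$$
We identify $A'$ with the diagonal. Set $M:=sq(A)$ and $N:=sq(A^+)$. Since $sq$ is an interpretation, $M\prec N$. Let $\Gamma$ consist of the closures under conjunction of
\begin{align*}
p_{\alpha,i}(u)&:=\{\neg B_\alpha(\pi_iu)\}\cup\{\neg Q_x(\pi_iu):x\in X-B_\alpha\}\qquad\text{for all $\alpha$ and $i=1,2$},\\
q(u)&:=\{\pi_1u\neq\pi_2u\}\cup\{P_j(\pi_1u)\leftrightarrow P_j(\pi_2u):j\in J\}.
\end{align*}
These types are quantifier-free, and they are all countable when $J$ is.

{\bf This is enough:} $M$ and $N$ omit each $p_{\alpha,i}$ because $\infty\in B_\alpha$, and they omit $q$ by (ii). Suppose $Y$ is a bounded subset of either structure. The formula chosen from $p_{\alpha,i}$ mentions only finitely many $Q_x$, so $\pi_i[Y]-B_\alpha$ is finite for every $\alpha$. By (i), both $\pi_1[Y]$ and $\pi_2[Y]$ are finite, and so $Y$ is finite. Thus $M$ and $N$ are thin. By Lemma \ref{thin-lem}, $\{M,N\}$ is $\Gamma$-nice, and hence $\Gamma$-closed.

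Both versions of $(a)$ fail, since $N$ has a diagonal element lying in no $Q_x$ and $M$ does not. For $(b)$, note that the universal theory of $M$ contains the identities
$$\pi_i\pi_ku=\pi_ku,\qquad\pi_1(u*v)=\pi_1u,\qquad\pi_2(u*v)=\pi_2v,\qquad\pi_1u*\pi_2u=u$$
and says that the predicates hold only of fixed points of $\pi_1$. So, in any model of it, $u\mapsto(\pi_1u,\pi_2u)$ is an isomorphism onto $sq(A')$, where $A'$ is the set of those fixed points. If the model omits $q$, then the $P_j$ separate the points of $A'$, so the model has size at most $2^{|J|}$. Thus both versions of $(b)$ fail.

Finally, let the $P_j$ be the singletons and suppose $sq(A')\in EC(Th(M),\Gamma)$. The points of $A'$ that lie in some $Q_x$ form a copy of $A$. Since $q$ is omitted, there is at most one other point. Since each $p_{\alpha,1}$ is omitted, such a point lies in every $B_\alpha$. So $sq(A')$ is isomorphic to $M$ or $N$. \done

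In particular, $\fp$ is the least number of types for which the dividing line can fail at a countable structure.

\subsection{Types not closed under conjunction}\label{conj-ex}

Our convention on conjunctions cannot be dropped once $\Gamma$ is infinite. Run the construction above with $X=\omega$, with singletons as the $P_j$, and with no $B_\alpha$. Let $\Gamma$ consist of the sets
$$\{\phi(u)\vee P_j(\pi_iu):\phi\in q\}\cup\{\phi(u)\vee\neg P_j(\pi_iu):\phi\in q\}\qquad\text{for $j<\omega$ and $i=1,2$},$$
without closing them under conjunction. Each is logically equivalent to $q$, so $EC(Th(M),\Gamma)$ again has exactly two models. A choice function now decides every formula $P_j(\pi_iu)$, so each $M_\C$ has at most one element. As in Lemma \ref{thin-lem}, $M$ is then $\Gamma$-nice in the sense of \cite{boney}.

\subsection{Baire space}\label{baire-ex}

It is asked in \cite[Section 2.5]{boney} whether some class contains the $\Gamma$-hulls of its ultraproducts but not its $\Gamma$-ultraproducts. Here is one. Let $M$ be $\omega^\omega$ with the predicates $P_{k,n}:=\{f:f(k)=n\}$. Let $\Gamma$ consist of the closures under conjunction of $\{\neg P_{k,n}(x):n<\omega\}$ for $k<\omega$. A set is bounded iff it is pointwise dominated by a single function.

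Given $\phi(y,x_1,\dots,x_n)$, let $F$ be a finite set containing $n+1$ points from each atom generated by the predicates in $\phi$. By transposing, a witness for $\phi$ can always be found in $F$ or among the parameters. So $M$ is $\Gamma$-nice, and Theorem \ref{hull-thm} shows that $K=EC(Th(M),\Gamma)$ contains the $\Gamma$-hull of every ultraproduct of its members.

For $g\in\omega^\omega$, set $N_g:=\{f: f(k)>g(k)\text{ for some }k\}$. Then $N_g\prec M$ by Observation \ref{unary-obs}. Let $U$ be an ultrafilter on $\omega^\omega$ containing each set $\{g:g\geq h\text{ pointwise}\}$. For every $\C$, the set $(N_g)_\C$ is empty for $U$-many $g$. So $\prod^\Gamma N_g/U$ is empty and is not in $K$.

\section{Torsion Modules}\label{tor-sec}

In this section, $R$ is a commutative ring with unity and $S$ is its set of regular elements (those that are not zero divisors). For a module $M$ and an element or ideal $I$ of $R$, let $M[I]$ be the submodule annihilated by $I$. A module is \emph{torsion} iff it omits $tor(x)$, the closure under conjunction of $\{sx\neq0:s\in S\}$. The bounded subsets of a torsion module $M$ are the subsets of the $M[s]$ for $s\in S$, and $\prod^{tor}M_i/U$ is the torsion submodule of $\prod M_i/U$. As in \cite{boney}, $K_M$ is the class of torsion modules elementarily equivalent to $M$, ordered by $\prec$.

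\subsection{Uniformly Pr\"ufer Rings}

An ideal is \emph{regular} iff it meets $S$. The ring $R$ is \emph{Pr\"ufer} iff every finitely generated regular ideal is invertible \cite{griffin}. For such ideals, being invertible, being projective, and being principal after localizing at each maximal ideal are equivalent \cite[II.5.6, Theorem 4]{bourbaki}. We write $(z:t)$ for $\{r\in R: rt\in zR\}$.

\begin{defin}\label{up-def}
$R$ is \emph{uniformly Pr\"ufer} iff it is Pr\"ufer and, for all $z\in R$ and $s\in S$, there is $t\in S$ such that
\begin{equation}\tag{$*$}
(z:u)\subset(z:t)+sR\qquad\text{for all }u\in S.
\end{equation}
\end{defin}

That is, the directed family of ideals $\{(z:u)+sR:u\in S\}$ must have a largest member.

\begin{prop}\label{up-prop}
Pr\"ufer domains, Noetherian Pr\"ufer rings, and semihereditary rings are uniformly Pr\"ufer.
\end{prop}

{\bf Proof:} In a domain, take $t=z$ if $z\neq0$ and $t=1$ otherwise. In a Noetherian ring, every directed family of ideals has a largest member. In a semihereditary ring, finitely generated ideals are projective. So the ring is Pr\"ufer, and the annihilator of $z$ is $(1-e)R$ for an idempotent $e$. Then $t:=z+1-e$ is regular, $z=et$, and $(z:u)\subset eR\subset(z:t)$ for all $u\in S$. \done

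For a maximal ideal $\fm$, set $P_\fm:=\bigcap_{u\in S}uR_\fm$. This ideal annihilates $M_\fm$ for every torsion module $M$. We will use freely that members of $S$ remain regular, and hence nonzero, in $R_\fm$. Parts (1) and (2) of the next lemma belong to the standard local theory of Pr\"ufer rings (compare \cite{griffin}).

\begin{lemma}\label{local-lem}
Let $R$ be Pr\"ufer and $s\in S$.
\begin{enumerate}
\item If $\fm\ni s$ is maximal, then every $z\in R_\fm-P_\fm$ divides a member of $S$ in $R_\fm$. In particular, $P_\fm\subset zR_\fm$.
\item If $\fm\ni s$ is maximal, then $V_\fm:=R_\fm/P_\fm$ is a valuation domain in which the members of $S$ are nonzero.
\item Given $z\in R$ and $t\in S$, condition $(*)$ holds iff, for every maximal $\fm\ni s$, either $t\in zR_\fm$ or $z\in P_\fm$.
\end{enumerate}
\end{lemma}

{\bf Proof:} A finitely generated ideal of $R_\fm$ that contains a member of $S$ is principal. By Nakayama's Lemma, it is generated by one member of any given finite generating set.

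(1) Pick $u\in S$ with $z\notin uR_\fm$. The ideal $zR_\fm+uR_\fm$ is not generated by $u$, so it is generated by $z$.

(2) If $u\in S$ were in $P_\fm$, then $u\in usR_\fm$, which forces $u=0$ in $R_\fm$ because $s\in\fm$. So no member of $S$ lies in $P_\fm$. Now let $z,w\notin P_\fm$. By (1), $zw$ divides a member of $S$, so $zw\notin P_\fm$. Also, $zR_\fm+wR_\fm$ contains a member of $S$, so one of $z$ and $w$ divides the other.

(3) Suppose $(*)$ holds, $s\in\fm$, and $z\notin P_\fm$. By (1), $(z:u)_\fm=R_\fm$ for some $u\in S$. Since $s\in\fm$, condition $(*)$ gives $(z:t)_\fm=R_\fm$, that is, $t\in zR_\fm$. For the converse, we check $(*)$ at each maximal ideal $\fm$. If $s\notin\fm$ or $t\in zR_\fm$, then the right side localizes to $R_\fm$. Otherwise $z\in P_\fm$. Then $ru\in zR_\fm$ implies $ru\in usR_\fm$, and so $r\in sR_\fm$. \done

\subsection{Torsion Compactness}

A \emph{p.p. formula} is one of the form $\exists\by\,(A\by=B\bx)$ for matrices $A$ and $B$ over $R$. A submodule is \emph{pure} iff its tuples satisfy the same p.p. formulas in it as in the larger module. An \emph{invariants condition} is a sentence saying that $|\phi(M)/(\phi(M)\cap\psi(M))|\geq k$, where $\phi(x)$ and $\psi(x)$ are p.p. and $k<\omega$. We need two facts from Prest \cite[Chapter 2]{prest}.

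\begin{fact}\label{mod-fact}\
\begin{enumerate}
\item (Baur-Monk) Modulo the theory of $R$-modules, every formula is equivalent to a boolean combination of p.p. formulas and invariants conditions.
\item (Sabbagh) If $B$ is a pure submodule of $H$, then $H\equiv B\oplus H/B$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{los-thm}
The following are equivalent for a commutative ring $R$.
\begin{enumerate}
\item $R$ is uniformly Pr\"ufer.
\item For all torsion modules $M_i$ and all ultrafilters $U$, the module $\prod^{tor}M_i/U$ is pure in $\prod M_i/U$.
\item Every $tor$-ultraproduct of elementarily equivalent torsion modules satisfies \Los.
\item Every torsion module is elementarily equivalent to all of its $tor$-ultrapowers.
\end{enumerate}
\end{theorem}

The positive direction comes from a bound on the orders of solutions to linear systems that does not depend on the module.

\begin{lemma}\label{bound-lem}
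Suppose $R$ is uniformly Pr\"ufer, $A$ is a $k\times n$ matrix over $R$, and $s\in S$. Then there is $t\in S$ such that every torsion module $M$ satisfies
$$M[s]^k\cap AM^n\subset A\,(M[t]^n).$$
\end{lemma}

{\bf Proof:} For each minor $z$ of $A$, of any size, pick $t_z\in S$ satisfying $(*)$ for $z$ and $s$. Set $t:=s\prod_zt_z$. Kernels, images, and finite intersections commute with localization, so we may check the inclusion at each maximal ideal $\fm$. If $s\notin\fm$, the left side localizes to zero.

Suppose $s\in\fm$. Then $M_\fm$ is a module over the valuation domain $V_\fm$. Every nonzero matrix over $V_\fm$ has an entry dividing all the others, so row and column operations give invertible $G$ and $H$ such that $GAH$ is diagonal, with its nonzero entries $d_1,\dots,d_r$ coming first. Since $G$ and $H$ act bijectively on $M_\fm[s]^k$ and $M_\fm[t]^n$, respectively, it is enough to prove the inclusion for $GAH$. This is trivial if $r=0$.

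If $r>0$, then the $r\times r$ minors of $A$ generate the nonzero ideal $d_1\cdots d_rV_\fm$. So one of them, $z$, is nonzero in $V_\fm$ and is a multiple of every $d_i$. By Lemma \ref{local-lem}.(3), $z$ divides $t_z$ in $V_\fm$. Hence $sd_i$ divides $t$ for each $i$. If $(d_1y_1,\dots,d_ry_r,0,\dots,0)$ is annihilated by $s$, then it is the image of $(y_1,\dots,y_r,0,\dots,0)$, which is annihilated by $t$. \done

For the converse, given finitely generated ideals $I$ and $J$, let $\sigma_{I,J}$ be the first-order sentence that holds in $M$ iff $M[I]\subset JM$. It is preserved by direct sums. Call $(I,J)$ a \emph{bad pair} iff $I$ is regular and, for every $t\in S$, there are a torsion module $M_t\vDash\sigma_{I,J}$ and an element
$$b_t\in M_t[I]\quad\text{with}\quad b_t\notin J\cdot(M_t[t]).$$

\begin{lemma}\label{bad-lem}
Let $(I,J)$ be a bad pair, let $E$ be a torsion module satisfying $\sigma_{I,J}$, and set $M:=E\oplus\bigoplus_{t\in S}M_t$. Let $U$ be an ultrafilter on $S$ containing $uS$ for every $u\in S$, and set $b:=[t\mapsto b_t]_U$. Then $M\vDash\sigma_{I,J}$ and $b$ is torsion, but no torsion submodule of $\prod M/U$ containing $b$ satisfies $\sigma_{I,J}$.
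\end{lemma}

{\bf Proof:} The first two claims hold because $\sigma_{I,J}$ passes to direct sums and $Ib=0$. Let $a_1,\dots,a_n$ generate $J$. If the last claim failed, then $b=\sum a_i[g_i]_U$ with all $[g_i]_U$ annihilated by some $u\in S$. So there is $t\in uS$ with $b_t=\sum a_ig_i(t)$ and $ug_i(t)=0$ for all $i$. Projecting onto $M_t$ gives $b_t\in J\cdot(M_t[t])$, a contradiction. \done

The modules in the next lemma are truncations of a module defined by a single vector of relations, in the spirit of Kaplansky \cite{kap}. The additional point is that they satisfy a common sentence.

\begin{lemma}\label{nonpruf-lem}
If $J$ is a finitely generated regular ideal that is not invertible, then $(J,J)$ is a bad pair.
\end{lemma}

{\bf Proof:} Fix $s\in J\cap S$ and a maximal ideal $\fm$ such that $J':=JR_\fm$ is not principal. Write $O:=R_\fm$ and $\fn:=\fm R_\fm$, so $J'\subset\fn$. Let $\ba=(a_1,\dots,a_n)$ be a minimal generating tuple for $J'$. Then $n\geq2$, and the $a_i$ are linearly independent in $J'/\fn J'$ over $O/\fn$. For $t\in S$, set
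$$W:=J'\ba+ts^2O^n,\qquad M_t:=O^n/W,\qquad b_t:=\ba+W.$$
Then $M_t$ is a torsion $R$-module and $b_t\in M_t[J]$.

{\bf Claim 1:} $M_t\vDash\sigma_{J,J}$.

Let $\bv\in O^n$ satisfy $J'\bv\subset W$; we show that every $v_i$ is in $J'$. Since $s\in J'$, there is a linear map $\rho:O^n\to O$ with $\rho(\ba)=s$. We have $ts^2\in sJ'$, so $\rho(W)\subset sJ'$. In particular, $a_i\rho(\bv)\in sJ'$ for each $i$. Write $s\bv=j\ba+ts^2\bw$ with $j\in J'$. Applying $\rho$ and cancelling $s$ gives $j=\rho(\bv)-ts\rho(\bw)$. Hence $ja_i\in sJ'$, and so $sv_i=ja_i+ts^2w_i\in sJ'$. Cancelling $s$ again gives $v_i\in J'$.

{\bf Claim 2:} $b_t\notin J\cdot(M_t[t])$.

Suppose $\by\in O^n$ and $t\by\in W$, say $t\by=j\ba+ts^2\bw$. Then $t(a_2y_1-a_1y_2)=ts^2(a_2w_1-a_1w_2)$. Cancelling $t$ shows that $a_2y_1-a_1y_2\in\fn J'$, so $y_1\in\fn$ by linear independence. Moreover, every vector in $W$ has its first coordinate in $\fn J'$. Thus every representative of an element of $J\cdot(M_t[t])$ has its first coordinate in $\fn J'$. But $a_1\notin\fn J'$. \done

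\begin{lemma}\label{nonunif-lem}
Suppose $R$ is Pr\"ufer, $z\in R$, $s\in S$, and no $t\in S$ satisfies $(*)$. Then $(sR,zR)$ is a bad pair.
\end{lemma}

{\bf Proof:} Given $t\in S$, Lemma \ref{local-lem}.(3) provides a maximal $\fm\ni s$ with $t\notin zR_\fm$ and $z\notin P_\fm$. Write $V:=V_\fm$. By Lemma \ref{local-lem}.(1), $P_\fm\subset zR_\fm$, so $t\notin zV$. Set $M_t:=V/szV$ and let $b_t$ be the class of $z$. The module $M_t$ is torsion, because $sz$ divides a member of $S$ in $V$. Since $V$ is a domain and $s\neq0$ in it, $M_t[s]=zM_t$.

Suppose $b_t\in z\cdot(M_t[t])$. Then there is $y\in V$ such that $z(1-y)$ and $ty$ both lie in $szV$. As $z\neq0$ in $V$, the first condition gives $1-y\in sV$, so $y$ is a unit. The second then gives $t\in zV$, a contradiction. \done

{\bf Proof of Theorem \ref{los-thm}:} Write $N:=\prod^{tor}M_i/U$ and $N^*:=\prod M_i/U$.

For (1) implies (2), suppose a tuple from $N$ satisfies $\exists\by\,(A\by=B\bx)$ in $N^*$. The tuple is annihilated by some $s\in S$. Take $t$ from Lemma \ref{bound-lem}. In $U$-many coordinates, the system has a solution annihilated by $t$, and these give a solution in $N$. The other direction of purity is automatic.

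For (2) implies (3), we follow \cite[Lemma 5.9 and Theorem 5.10]{boney}. By Fact \ref{mod-fact}.(1) and purity, it is enough to show that $N$ and $N^*$ satisfy the same invariants conditions. Purity carries these from $N$ to $N^*$. If one holds in $N^*$, then it holds in any fixed $M_i$, and its $k$ witnesses there are annihilated by some $s\in S$. The existence of witnesses annihilated by $s$ is first-order, and $M_i\equiv N^*$. So $N^*$ has such witnesses. They lie in $N$ and remain witnesses there by purity.

It is immediate that (3) implies (4).

For (4) implies (1), suppose $R$ is not uniformly Pr\"ufer. Then Lemma \ref{nonpruf-lem} or Lemma \ref{nonunif-lem} gives a bad pair $(I,J)$. By Lemma \ref{bad-lem} with $E=0$, the sentence $\sigma_{I,J}$ holds in $M$ and fails in $\prod^{tor}M/U$. \done

\subsection{Examples}

The first two examples separate Definition \ref{up-def} from the two conditions one might have expected in its place.

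\begin{example}\label{impure-ex}
There is a uniformly Pr\"ufer ring over which torsion submodules need not be pure.
\end{example}

{\bf Proof:} Let $R=\Z+\varepsilon\Q$ with $\varepsilon^2=0$. The regular elements are the $n+\varepsilon q$ with $n\neq0$, and the regular ideals are the ideals $nR=n\Z+\varepsilon\Q$ with $n\neq0$. These are invertible and have finite index, so $R$ is uniformly Pr\"ufer. The torsion submodule of $R/\varepsilon\Z$ is $\varepsilon\Q/\varepsilon\Z$. It is annihilated by $\varepsilon/2$ but contains the nonzero element $(\varepsilon/2)\cdot1$, so it is not pure. \done

\begin{example}\label{bezout-ex}
There is a countable reduced B\'ezout ring that is not uniformly Pr\"ufer. So \Los{} fails over some Pr\"ufer rings.
\end{example}

{\bf Proof:} Recall that $D=\Z+X\Q[X]$ is a B\'ezout domain \cite{cmz}. Set $z_n:=n!$ for even $n$ and $z_n:=0$ for odd $n$. For each $f\in D$, the value $f(z_n)$ is an integer for all large $n$. Let
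$$R:=\{r\in\Z^\omega:\text{there is }f\in D\text{ with }r_n=f(z_n)\text{ for all large }n\}.$$
Given $r,r'\in R$ coming from $f,f'\in D$, choose $d,\alpha,\beta,\gamma,\delta\in D$ with $d=\alpha f+\beta f'$, $f=\gamma d$, and $f'=\delta d$. Evaluate these at $z_n$ for large $n$, and use greatest common divisors in $\Z$ at the finitely many other coordinates. This shows that $rR+r'R$ is principal. So $R$ is B\'ezout, and hence Pr\"ufer.

Take $z:=(z_n)$ and $s:=2$, and let $t\in S$ come from $f$. All coordinates of $t$ are nonzero, since $R$ contains the unit vectors $e_n$. The odd coordinates show that $f(0)\neq0$. As $f(z_n)$ tends $2$-adically to $f(0)$, the $2$-adic valuations of the $t_n$ are bounded. For even $n$, we have $e_n\in(z:n!)$, and the constant $n!$ is regular. If $e_n\in(z:t)+2R$, then $n!$ divides an odd multiple of $t_n$, which is false for large $n$. So $(*)$ fails for every $t$. \done

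Without \Los, the dividing line itself can fail for torsion modules.

\begin{example}\label{inv-ex}
Over $R=\Z[g]/(g^2-1)$, there is a torsion module $M$ such that $K_M$ has nonisomorphic models but no uncountable model.
\end{example}

{\bf Proof:} Nonzero integers are regular in $R$, and a regular $a+bg$ divides the nonzero integer $a^2-b^2$. So torsion $R$-modules are torsion abelian groups with an involution. Write $\varepsilon:=g-1$. For $n\geq2$, let $N_n$ be $\Z/2^n\Z$ with $\varepsilon$ acting as $2^{n-1}$; note that $(1+2^{n-1})^2\equiv1\pmod{2^n}$. Set $B:=\bigoplus_nN_n$ and $M:=B\oplus\Z(2^\infty)$, where $\varepsilon$ is zero on the last summand.

The theory of $M$ says, by universal and $\forall\exists$-sentences, that
\begin{itemize}
\item no element has odd prime order;
\item for each $k$, the group $\varepsilon(M[2^k])$ has at most $2^k$ elements; and
\item $\varepsilon M$ is a subgroup of $M[2]$ of index at most $2$.
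\end{itemize}
Let $N$ be a torsion module satisfying these sentences. Then $N$ is a $2$-group, so $\varepsilon N=\bigcup_k\varepsilon(N[2^k])$ is countable. Hence $N[2]$ is countable. By induction, so is each $N[2^k]$, and therefore so is $N$.

For a second model, define $h_k\in\prod_nN_n$ for $k\geq1$ by $h_k(n)=2^{n-k}$ if $n>k$ and $h_k(n)=0$ otherwise. Then $2^kh_k=0$, $\varepsilon h_k=0$, $2h_{k+1}-h_k\in B$, and $h_1\notin B$. So $H:=B+\sum_k\Z h_k$ is a torsion module, and $H/B\cong\Z(2^\infty)$ with $\varepsilon$ acting as zero. A direct sum is pure in the corresponding product, so $B$ is pure in $H$. By Fact \ref{mod-fact}.(2), $H\equiv M$. However, $H\not\cong M$, because no nonzero element of $\prod_nN_n$ is divisible by every power of $2$. \done

\subsection{Some Classification Theory}

We finish with the consequences for the classes $K_M$. We use only two features of the averageable classes of \cite[Definition 3.1]{boney}. First, a $\Gamma$-nice class $(EC(T,\Gamma),\prec)$ is averageable. Second, an averageable class is closed under $\Gamma$-ultraproducts for some $\Gamma$ that all of its members omit.

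\begin{cor}\label{km-cor}
Let $M$ be a torsion module over a uniformly Pr\"ufer ring $R$ of any cardinality. Then $K_M$ is averageable, it has amalgamation and joint embedding, and its Galois types agree with first-order types. If $M[s]$ is finite for all $s\in S$, then $M$ is the only model in $K_M$ up to isomorphism. Otherwise, every $N\in K_M$ has proper extensions in $K_M$ of all sizes at least $\|N\|+|R|+\aleph_0$.
\end{cor}

{\bf Proof:} $K_M$ is $tor$-nice by Theorem \ref{los-thm} and Proposition \ref{nice-prop}. Now apply Theorems \ref{div-thm} and \ref{hull-thm}. \done

Over a ring that is not Pr\"ufer, one might hope to recover averageability by omitting other types in place of $tor$. This is impossible, even with types that are not closed under conjunction.

\begin{theorem}
If $R$ is not Pr\"ufer, then there is a torsion module $M$ such that $K_M$ is not averageable with respect to any $\Gamma$. Consequently, if $R$ is a domain or is Noetherian, then all of the classes $K_M$ are averageable iff $R$ is Pr\"ufer.
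\end{theorem}

{\bf Proof:} Take $J$ as in Lemma \ref{nonpruf-lem} and $s\in J\cap S$. Let $E:=R/s^2R$, with generator $e$. Since $E[J]\subset E[s]=sE\subset JE$, we can form $M$, $U$, and $b$ as in Lemma \ref{bad-lem}. Because $s^2b_t=0$, there is an automorphism of $M$ that fixes $\bigoplus_{u\in S}M_u$ pointwise and sends $e$ to $e+b_t$. So $e$ and all of the $e+b_t$ have the same complete type.

Let $\Gamma$ be any set of unary types omitted by $M$. Then $e$ and all of the $e+b_t$ lie in a single $M_\C$, so $[t\mapsto e]_U$ and $[t\mapsto e+b_t]_U$ both belong to $\prod^\Gamma M/U$. If this ultrapower were in $K_M$, it would be a torsion submodule of $\prod M/U$ that satisfies $\sigma_{J,J}$ and contains their difference $b$. This contradicts Lemma \ref{bad-lem}. The last statement now follows from Proposition \ref{up-prop} and Corollary \ref{km-cor}. \done

\end{document}
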